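\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\bk}{\backslash}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\title{Sliding Along an Edge, and a Short Construction of Graphs of High Girth with Equal Tutte Symmetric Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aliste-Prieto, Crew, Spirkl, and Zamora proved that nonisomorphic graphs of arbitrarily high girth can have the same Tutte symmetric function $XB$. We give a simpler proof, which uses only the definition of $XB$ and one rotation of a cycle. Each of our graphs is a cycle with one chord and five leaves, and the two graphs in a pair differ in the position of a single leaf. They may be taken to be bipartite.

The same argument proves in full the theorem on vertex-weighted graphs from which the original examples were derived. We also show that the two paths of consecutive lengths in that theorem may be replaced by three paths of arbitrary lengths.
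\end{abstract}

\section{Introduction}

Stanley's chromatic symmetric function $X_G$ \cite{stanley} records the sizes of the color classes in the proper colorings of a graph $G$. His Tutte symmetric function $XB_G$ \cite{stanley2} does the same for all colorings, while also counting monochromatic edges. Much of the work on these functions asks which graphs they tell apart, motivated by Stanley's question of whether $X_G$ distinguishes trees. Nonisomorphic graphs with equal $X_G$ appear in \cite{uni,ore,stanley}, and ones with equal $XB_G$ in \cite{brylawski,loopy}. Examples of high girth are of special interest, since they look locally like trees.

In \cite{acsz}, Aliste-Prieto, Crew, Spirkl, and Zamora showed that there are such examples of arbitrarily high girth. Their Theorem 11 adapts a construction of Brylawski \cite{brylawski}, which in turn resembles the rotors of Tutte \cite{tutte}. To prove it, they extend $XB$ to vertex-weighted graphs, establish a deletion-contraction relation there, and exhibit one isomorphism of deleted graphs and another of contracted weighted graphs. They then apply the theorem to subdivisions of a graph with $10$ vertices and $15$ edges, and leave the reader to check that the resulting graphs are nonisomorphic.

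In this paper we give a simpler proof. Take a graph with an automorphism sending $u$ to $v$, add the edge $uv$, and attach a leaf to one of its ends. Then $XB$ does not depend on which end is chosen. Indeed, colorings that agree on $u$ and $v$ cannot tell where the leaf is, the remaining colorings cannot tell whether $uv$ is present, and without $uv$ the two graphs are isomorphic. A cycle with a few equally spaced leaves is enough to turn this into nonisomorphic pairs of high girth.

After fixing notation in Section 2, we state this cancellation as a lemma in Section 3. The identity behind it is known \cite{modular,ore}; our contribution is the construction to which it is applied.

In Section 4 we prove the result of \cite{acsz} in both of its forms: the existence of nonisomorphic pairs of high girth (Theorem \ref{thm:girth}), and the general statement for vertex-weighted graphs (Theorem \ref{thm:rotor}). Neither proof contracts an edge, and the first involves no weights. Our examples have two independent cycles, where those of \cite{acsz} have eight. They can also be made bipartite. The existence of bipartite graphs with equal $X_G$ was raised in \cite{acsz} and settled by examples of girth four in \cite{uni}; we know of no earlier bipartite examples of arbitrarily high girth.

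In Section 5, which is not needed for the above, we extend Theorem \ref{thm:rotor} to paths of arbitrary lengths by means of a $3 \times 3$ determinant. We end in Section 6 with two questions.

\section{Background}

\subsection{Graphs}

Graphs are finite and may have loops and multi-edges. The \emph{length} of a path or cycle is its number of edges, and the \emph{girth} of a graph is the length of a shortest cycle. A \emph{leaf} is a vertex of degree one. We write $G \bk e$ for $G$ with the edge $e$ deleted.

In a \emph{vertex-weighted graph}, each vertex $v$ carries a positive integer $w(v)$. We leave $w$ out of the notation, and require isomorphisms and automorphisms to preserve it. An unweighted graph is one in which all weights are $1$, and every vertex that we add to a graph gets weight $1$. Weights appear only so that Theorem \ref{thm:rotor} has its original generality.

\subsection{Colorings and the Tutte Symmetric Function}

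A \emph{coloring} of $G$ is any map $\kappa$ from $V(G)$ to the positive integers. An edge is \emph{monochromatic} if its endpoints have the same color, and $c_{\kappa}(G)$ denotes the number of such edges. The \emph{Tutte symmetric function} \cite{acsz,stanley2} is
$$
XB_G = \sum_{\kappa} x_{\kappa}(G), \qquad \text{where} \qquad x_{\kappa}(G) = (1+t)^{c_{\kappa}(G)} \prod_{v \in V(G)} x_{\kappa(v)}^{w(v)}
$$
and the sum is over all colorings. Isomorphic graphs have equal $XB$. Setting $t=-1$ gives $X_G$, so every equality below also holds for the chromatic symmetric function.

\section{Sliding Along an Edge}

Let $e = uv$ be an edge of $G$ with $u \neq v$. We call $G'$ a \emph{slide of $G$ along $e$} if it is obtained from $G$ by changing some endpoints of the other edges from $u$ to $v$, or from $v$ to $u$. The vertices and their weights stay the same.

\begin{lemma}\label{lem:slide}
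If $G'$ is a slide of $G$ along $e$ and $G \bk e \cong G' \bk e$, then $XB_G = XB_{G'}$.
\end{lemma}

\begin{proof}
Every coloring $\kappa$ satisfies
\begin{equation}\label{eq:slide}
x_{\kappa}(G) - x_{\kappa}(G') = x_{\kappa}(G \bk e) - x_{\kappa}(G' \bk e).
\end{equation}
Indeed, if $\kappa(u) = \kappa(v)$, then sliding does not change the color of any endpoint, so both sides are zero. If $\kappa(u) \neq \kappa(v)$, then $e$ is not monochromatic, so deleting it changes neither term. Summing over $\kappa$ gives $XB_G - XB_{G'} = XB_{G \bk e} - XB_{G' \bk e} = 0$.
\end{proof}

When a single endpoint slides, the sum of \eqref{eq:slide} over all colorings is a known four-term relation. It is due to Orellana and Scott for $X$ (\cite{ore}, Corollary 3.2), and to Crew and Spirkl for $XB$ (the relation $\ell_{os+}$ of \cite{modular}). It also follows from the deletion-contraction relation of \cite{acsz}. Orellana and Scott already combined relations of this kind with a symmetry to obtain equal $X_G$ (\cite{ore}, Theorem 4.2), although their graphs contain triangles.

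\section{Constructing Graphs with Equal Tutte Symmetric Function}

\subsection{Graphs of High Girth}

\begin{theorem}\label{thm:girth}
For every $n \geq 3$ there are two nonisomorphic, connected, simple, unweighted graphs of girth $n+1$ with equal Tutte symmetric function. They have $4n+5$ vertices, and are bipartite when $n$ is odd.
\end{theorem}

\begin{proof}
Take the cycle on $\mathbb{Z}/4n\mathbb{Z}$ in which $i$ is adjacent to $i+1$. Attach a leaf to each of $1$, $n+1$, $2n+1$, and $3n+1$, and add a chord $e$ joining $0$ and $n$. Form $G$ by attaching one more leaf $z$ to $0$, and form $G'$ by attaching $z$ to $n$ instead (see Figure \ref{fig:pair}).

Then $G'$ is a slide of $G$ along $e$. The rotation $i \mapsto i+n$, with each leaf following its neighbor, is an isomorphism from $G \bk e$ to $G' \bk e$. Thus $XB_G = XB_{G'}$ by Lemma \ref{lem:slide}.

Each graph has exactly three cycles, of lengths $n+1$, $3n+1$, and $4n$, which gives the girth and the claim for odd $n$. The unique shortest cycle has vertices $0,1,\dots,n$, and exactly two of these have a leaf as a neighbor. In $G$ they are $0$ and $1$, which are adjacent. In $G'$ they are $1$ and $n$, which are not, as $n \geq 3$. Hence $G \not\cong G'$.
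\end{proof}

\begin{figure}[!htb]
\begin{center}
\begin{tikzpicture}[scale=1.6, dot/.style={circle, fill=black, inner sep=0pt, minimum width=6pt}]
\foreach \s/\shift/\name in {0/0/{G}, 3/4/{G'}} {
  \begin{scope}[xshift=\shift cm]
    \draw[thick] (0,0) circle (1);
    \draw[red, densely dashed, thick] (135:1) -- (45:1);
    \foreach \i in {1,4,7,10} {
      \draw[thick] ({135-30*\i}:1) -- ({135-30*\i}:1.4);
      \node[dot] at ({135-30*\i}:1.4) {};
    }
    \draw[blue, very thick] ({135-30*\s}:1) -- ({135-30*\s}:1.4);
    \node[dot, label=above:{$z$}] at ({135-30*\s}:1.4) {};
    \foreach \i in {0,...,11} { \node[dot] at ({135-30*\i}:1) {}; }
    \node at (140:0.76) {$0$};
    \node at (40:0.76) {$3$};
    \node at (0,0.55) {$e$};
    \node at (0,-0.1) {$\name$};
  \end{scope}
}
\end{tikzpicture}
\end{center}
\caption{The graphs of Theorem \ref{thm:girth} for $n=3$, with the cycle numbered clockwise.}
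\label{fig:pair}
\end{figure}

If the graphs need not be bipartite, the same proof works on $\mathbb{Z}/3n\mathbb{Z}$ with leaves at $1$, $n+1$, and $2n+1$. This gives a pair with $3g+1$ vertices for every girth $g \geq 4$. By comparison, the pairs of \cite{acsz} have $17k-6$ vertices and girth $3k$.

\subsection{Attaching Paths to a Vertex-Weighted Graph}

Let $K$ be a vertex-weighted graph with distinct vertices $a$, $b$, and $c$. For integers $p,q,r \geq 0$, let $K[p,q,r]$ be obtained from $K$ by adding a path of length $p$ from $a$ to $b$, a path of length $q$ from $b$ to $c$, and a path of length $r$ from $c$ to $a$. The interior vertices of these paths are new, and an entry $0$ means that the corresponding path is omitted.

A \emph{rotation} of $K$ is an automorphism $f$ with $f(a)=b$, $f(b)=c$, and $f(c)=a$. It carries each added path to the next position, so if $K$ has a rotation then
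\begin{equation}\label{eq:rot}
K[p,q,r] \cong K[r,p,q].
\end{equation}

In Theorem 11 of \cite{acsz}, one starts from any vertex-weighted graph with a rotation and replaces every edge by a path of length $k>2$. The resulting graph $K$ still has a rotation, and the theorem asserts that $G_1 = K[k,k+1,0]$ and $G_2 = K[0,k+1,k]$ have equal $XB$. It is therefore contained in the following statement.

\begin{theorem}[cf.\ \cite{acsz}, Theorem 11]\label{thm:rotor}
If $K$ has a rotation $f$, then $XB_{K[k,k+1,0]} = XB_{K[0,k+1,k]}$ for all $k \geq 1$.
\end{theorem}

\begin{proof}
In $G = K[k,k+1,0]$, let $e = bs$ be the first edge of the added path from $b$ to $c$. Thus $G$ consists of $K$, the edge $e$, a path of length $k$ from $a$ to $b$, and a path of length $k$ from $c$ to $s$. Slide the ends of these two paths along $e$, so that the first ends at $s$ and the second at $b$. The result is $G' = K[k+1,k,0]$, and
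\begin{itemize}
\item $G \bk e$ is $K$ with a path from $a$ to $b$ and a pendant path at $c$;
\item $G' \bk e$ is $K$ with a path from $b$ to $c$ and a pendant path at $a$.
\end{itemize}
All four paths have length $k$, so $f$ extends to an isomorphism from $G \bk e$ to $G' \bk e$. Lemma \ref{lem:slide} gives $XB_G = XB_{G'}$, and $G' \cong K[0,k+1,k]$ by \eqref{eq:rot}.
\end{proof}

The edge $e$ here is the one used in \cite{acsz}. Sliding along it removes the need to form the contracted weighted graphs and to find an isomorphism between them.

\section{Further Constructions via a Determinant}

The lengths $k$ and $k+1$ in Theorem \ref{thm:rotor} turn out to be inessential. We show this by summing over the colorings of each path separately, as in the usual transfer-matrix method (see \cite{matrix} for a different matrix calculus for $XB$). This also gives a second, independent proof of Theorem \ref{thm:rotor}.

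\begin{theorem}\label{thm:six}
For every vertex-weighted graph $K$ with distinct vertices $a,b,c$, and all $p,q,r \geq 0$,
\begin{equation}\label{eq:six}
XB_{K[p,q,r]} + XB_{K[q,r,p]} + XB_{K[r,p,q]} = XB_{K[q,p,r]} + XB_{K[p,r,q]} + XB_{K[r,q,p]}.
\end{equation}
In particular, if $K$ has a rotation, then $XB_{K[p,q,r]}$ is unchanged by every permutation of $p$, $q$, and $r$.
\end{theorem}

\begin{proof}
For colors $i,j$, put $P_0(i,j) = 1$, and for $k \geq 1$ put
$$
P_k(i,j) = \sum_{i = i_0,\, i_1,\, \dots,\, i_k = j} x_{i_1} \cdots x_{i_{k-1}} \prod_{s=1}^{k} (1+t\,\delta_{i_{s-1},i_s}),
$$
where $\delta$ is the Kronecker delta. This is the contribution of an added path of length $k$ whose ends are colored $i$ and $j$. Hence $P_k(i,j) = P_k(j,i)$, and
\begin{equation}\label{eq:glue}
XB_{K[p,q,r]} = \sum_{\kappa} x_{\kappa}(K)\, P_p(\kappa(a),\kappa(b))\, P_q(\kappa(b),\kappa(c))\, P_r(\kappa(c),\kappa(a)),
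\end{equation}
where $\kappa$ runs over the colorings of $K$.

For $k \geq 1$, let $T_k(j) = \sum_m x_m P_k(m,j)$. Expanding the factor for the first edge gives $P_{k+1}(i,j) = T_k(j) + t x_i P_k(i,j)$. The left side is symmetric in $i$ and $j$, so
$$
t(x_i - x_j)P_k(i,j) = T_k(i) - T_k(j).
$$
For any colors $i,j,l$, we add this identity over the pairs $(i,j)$, $(j,l)$, $(l,i)$ and cancel $t$ to get
\begin{equation}\label{eq:dep}
(x_i - x_j)P_k(i,j) + (x_j - x_l)P_k(j,l) + (x_l - x_i)P_k(l,i) = 0,
\end{equation}
which clearly holds for $k=0$ as well. It follows that
$$
D(i,j,l) = \det \begin{pmatrix}
P_p(i,j) & P_p(j,l) & P_p(l,i) \\
P_q(i,j) & P_q(j,l) & P_q(l,i) \\
P_r(i,j) & P_r(j,l) & P_r(l,i)
\end{pmatrix} = 0.
$$
Indeed, if $i=j=l$ the columns are equal, and otherwise \eqref{eq:dep} is a nontrivial linear dependence among them over the integral domain $\mathbb{Z}[t][[x_1,x_2,\dots]]$.

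By \eqref{eq:glue}, the difference of the two sides of \eqref{eq:six} is $\sum_{\kappa} x_{\kappa}(K) D(\kappa(a),\kappa(b),\kappa(c)) = 0$. Finally, if $K$ has a rotation, then by \eqref{eq:rot} the three terms on each side of \eqref{eq:six} are equal, so all six are equal.
\end{proof}

\section{Further Research}

The graphs of Theorem \ref{thm:girth} have two independent cycles, while Stanley's question concerns graphs with none. Between these lie the connected unicyclic graphs, for which pairs with equal $X_G$ are known when the cycle is short \cite{uni,ore}. We do not know whether there are nonisomorphic connected unicyclic graphs with equal $XB$ and an arbitrarily long cycle.

It would also be interesting to find analogues of \eqref{eq:six} for paths attached at four or more vertices, and to see which equalities they yield for graphs with a cyclic symmetry of higher order.

\end{document}
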